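\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\forces}{\Vdash}
\newcommand{\bV}{{\bf V}}
\newcommand{\conc}{{}^\frown\!}
\newcommand{\lh}{{\rm lh}}
\newcommand{\rest}{{\restriction}}
\newcommand{\vtl}{\vartriangleleft}
\newcommand{\baire}{{}^{\omega}\omega}
\newcommand{\fseq}{{}^{\omega{>}}\omega}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbS}{{\mathbb S}}
\newcommand{\stem}{{\rm stem}}
\newcommand{\tip}{{\rm tip}}

\begin{document}

\title{Catching Silver without games}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that if a forcing notion $\bbP$ has the
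$n$--localization property, then so does its composition with the
$n$--Silver forcing. This is the main theorem of Ros{\l}anowski and
Stepr\={a}ns \cite{RoSt08}, with their game-theoretic assumption on $\bbP$
removed. A routine fusion at limit stages then gives $n$--localization for
CS iterations of the $n$--Silver forcing.
\end{abstract}

\maketitle

\section{Introduction}
This note deals with the effect of one more $n$--Silver real on the
$n$--localization property, a strengthening of the Sacks property due to
Newelski and Ros{\l}anowski \cite{NeRo93}.

\begin{definition}
Fix an integer $n\geq 2$.
\begin{enumerate}
\item A tree is {\em $n$--ary\/} if none of its nodes has more than $n$
immediate successors.
\item A forcing notion $\bbP$ has the {\em $n$--localization property\/} if,
for every generic $G\subseteq\bbP$, each member of $\baire\cap\bV[G]$ is a
branch of an $n$--ary tree from $\bV$.
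\end{enumerate}
\end{definition}

Ros{\l}anowski \cite{Ro06} used games to obtain this property for countable
support (CS) iterations of several tree forcings, and he asked about the
$n$--Silver forcing $\bbS_n$. The answer came from Ros{\l}anowski and
Stepr\={a}ns \cite{RoSt08}. Their main theorem says that $\bbP*\dot{\bbS}_n$
has the $n$--localization property whenever $\bbP$ has it and also has the
{\em nice $\ominus_n$--property}, which asks for special winning strategies
in a fusion game on $\bbP$. The proof interleaves a play of that game with a
fusion of names for Silver conditions. Later Zapletal \cite{Za10} deduced
from his ergodic iteration theorem that $n$--localization is preserved in CS
iterations of suitably definable proper forcings. His theorem does not cover
an arbitrary first factor $\bbP$.

We show that the game is unnecessary (Theorem \ref{main}). Nothing is assumed
about $\bbP$ beyond $n$--localization, not even properness, and that
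assumption is applied to a single real. The proof consists of Lemma
\ref{words} below and Section 3.

Here is the idea. In $\bV[G]$, the possible values of a Silver name are
described by a sequence of finite pieces. From $\bV$ we can guess each piece
up to $n$ candidates, while each free point of a Silver condition contributes
$n$ further possibilities. To keep these numbers from multiplying, the
condition should make the name announce the correct candidate before the next
free point is reached. We cannot choose the announcements until we know the
candidates. So we put into each piece a long list of possible announcements,
localize the sequence of pieces, and only then choose from the lists.

Two ingredients are taken from \cite{RoSt08}: arranging that equal values of
the name stay equal, and spending Silver digits to tell apart the
possibilities coming from $\bbP$. What is new is that these possibilities are
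supplied by $n$--localization itself, after all the lists have been prepared.
The following finite lemma provides both ingredients. Its proof uses the
familiar device of maximizing a number of values, which appears in this
context in Ongay-Valverde \cite[\S 3]{On18}, for example.

A {\em word\/} is an element of ${}^{\omega{>}}n$, and words are concatenated
by juxtaposition. A {\em reading\/} is a map
$\Psi:{}^{\omega{>}}n\longrightarrow\fseq$ which preserves lengths and the
relation of being an initial segment.

\begin{lemma}
\label{words}
Let $\Psi$ be a reading such that
\begin{enumerate}
\item[$(*)$] for each word $s$ there are words $u,u'$ of equal length with
$\Psi(su)\neq\Psi(su')$.
\end{enumerate}
Let $k<\omega$ and $0<K<\omega$. Then there is a set $M$ of $K$ nonempty
words of a common length such that for all $s,t\in{}^kn$ and $w,w'\in M$:
\begin{enumerate}
\item[(a)] if $w\neq w'$, then $\Psi(sw)\neq\Psi(sw')$;
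\item[(b)] if $\Psi(sw)=\Psi(tw)$, then $\Psi(swu)=\Psi(twu)$ for every word
$u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose nonempty words $w_0,\ldots,w_{K-1}$ of a common length so that the set
$\{\Psi(sw_i):s\in{}^kn,\ i<K\}$ is as large as possible; its size is always
at most $Kn^k$. Append to the $w_i$ any words $u_i$ of a common length.
Distinct values stay distinct, so by maximality equal values stay equal:
\[\Psi(sw_i)=\Psi(tw_j)\quad\Rightarrow\quad\Psi(sw_iu_i)=\Psi(tw_ju_j).\]
For $i=j$ this is (b). If $\Psi(sw_i)=\Psi(sw_j)$ with $i\neq j$, then we may
vary $u_i$ while keeping $u_j$ fixed. Hence $\Psi(sw_iu)$ depends only on the
length of $u$, contrary to $(*)$. Thus the $w_i$ are distinct and (a) holds.
\end{proof}
\medskip

\noindent {\bf Notation:}\quad As in \cite{RoSt08}, $p\leq q$ means that $q$
is the stronger condition.
\begin{enumerate}
\item The integer $n\geq 2$ is fixed throughout.
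\item We write $\sigma\vtl\sigma'$ if $\sigma$ is a proper initial segment of
$\sigma'$, and $\lh(\sigma)$ for the length of $\sigma$. Two sequences are
{\em incomparable\/} if neither is an initial segment of the other.
\item Trees consist of finite sequences and are closed under initial
segments. They may have maximal nodes. The set of infinite branches of $T$ is
$[T]$.
\item Forcing names are marked with a dot.
\end{enumerate}

\section{Definitions and the result}

\begin{definition}
\begin{enumerate}
\item A condition in {\em the $n$--Silver forcing $\bbS_n$\/} is a partial
function $f$ from $\omega$ to $n$ which is undefined at infinitely many
points, called its {\em free points}. Conditions are ordered by inclusion. In
particular, every word is a condition.
\item For $f\in\bbS_n$ and $\rho\in{}^kn$, the condition $f*\rho$ is obtained
by writing $\rho$ on the first $k$ free points of $f$, in increasing order.
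\end{enumerate}
\end{definition}

\begin{theorem}
\label{main}
If a forcing notion $\bbP$ has the $n$--localization property, then so does
$\bbP*\dot{\bbS}_n$.
\end{theorem}

The proof is in Section 3. First we record the consequences for iterations.

\begin{corollary}
\label{iter}
Every CS iteration of $\bbS_n$ has the $n$--localization property.
\end{corollary}

\begin{proof}
Use induction on the length, with Theorem \ref{main} at successor stages and
Proposition \ref{limit} at limit stages.
\end{proof}

The mixed iterations of \cite{RoSt08} are handled by the same deduction as
there; see \cite{Ro06} for the definitions of the other iterands. This is the
only place where we quote earlier theorems.

\begin{corollary}
A CS iteration has the $n$--localization property if each iterand is
$\bbS_n$, the $n$--Sacks forcing, the uniform $n$--Sacks forcing, or a Geschke
forcing for $n$.
\end{corollary}

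\begin{proof}
For such iterations, \cite[3.1, 3.4, 3.5]{Ro06} give two facts. The property
passes from a stage to the next one if the iterand is of one of the last
three kinds, and it holds at a limit stage if it holds at all earlier stages.
Theorem \ref{main} is the remaining case of the induction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Assume that $\bbP$ has the $n$--localization property, and let
$G\subseteq\bbP$ be generic over $\bV$. We begin with the finite pieces
mentioned in the introduction.

\begin{definition}
A {\em table\/} $e$ consists of a finite nonempty set $D_e\subseteq\fseq$, a
finite set of words $M_e$ with $|M_e|\geq n|D_e|$, and finite sequences of
natural numbers
\[\sigma\vtl\stem_e(\sigma,w)\vtl\tip_e(\sigma,w,a)\qquad
(\sigma\in D_e,\ w\in M_e,\ a<n).\]
We require that all stems of $e$ have one length, all tips of $e$ have one
length, and $\stem_e(\sigma,w)\neq\stem_e(\sigma,w')$ whenever $w\neq w'$.
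\end{definition}

\begin{lemma}
\label{tables}
Let $\langle e_j:j<\omega\rangle\in\bV[G]$ be a sequence of tables. Then there
are $\langle w_j:j<\omega\rangle\in\bV[G]$, with $w_j\in M_{e_j}$, and an
$n$--ary tree $T\in\bV$ which includes all the sets
\[L_0=\{\langle\rangle\},\qquad
L_{j+1}=\{\tip_{e_j}(\sigma,w_j,a):\sigma\in L_j\cap D_{e_j},\ a<n\}.\]
\end{lemma}

\begin{proof}
Tables are hereditarily finite, so they can be numbered in $\bV$. By
$n$--localization, $\langle e_j:j<\omega\rangle$ is a branch of an $n$--ary
tree $S\in\bV$ of finite sequences of tables. We now work in $\bV$.

For $\eta\in S$ let $E_\eta=\{e:\eta\conc\langle e\rangle\in S\}$, so that
$|E_\eta|\leq n$. We choose words $w_{\eta,e}\in M_e$ for $e\in E_\eta$ so
that
\begin{enumerate}
\item[$(\boxtimes)_1$] if $e,e'\in E_\eta$ are distinct and
$\sigma\in D_e\cap D_{e'}$, then $\stem_e(\sigma,w_{\eta,e})$ and
$\stem_{e'}(\sigma,w_{\eta,e'})$ are incomparable.
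\end{enumerate}
To do this, treat the tables in $E_\eta$ one at a time, those with longer
stems first. When we reach $e$, each earlier $e'$ and each
$\sigma\in D_e\cap D_{e'}$ rule out at most one $w\in M_e$, because
$\stem_{e'}(\sigma,w_{\eta,e'})$ has only one initial segment of the relevant
length. So at most $(n-1)|D_e|<|M_e|$ words are ruled out, and we can choose
$w_{\eta,e}$.

We grow $T$ in $\omega$ rounds, labelling some of its nodes by members of $S$.
Start with the root, labelled $\langle\rangle$. In round $j$, consider each
maximal node $\sigma$ with a label $\eta$ of length $j$. For every
$e\in E_\eta$ with $\sigma\in D_e$ and every $a<n$, add the node
$\tip_e(\sigma,w_{\eta,e},a)$ together with its initial segments, and give
this tip the label $\eta\conc\langle e\rangle$.

By $(\boxtimes)_1$, the part added above $\sigma$ consists of at most $n$
pairwise incomparable stems, each continued by at most $n$ tips of equal
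length. Hence this part is $n$--ary, and each new tip is a maximal node with
exactly one label. As we only ever add nodes above maximal nodes, the
resulting tree $T$ is $n$--ary.

Back in $\bV[G]$, let $\eta_j=\langle e_i:i<j\rangle$ and
$w_j=w_{\eta_j,e_j}$. By induction on $j$, every member of $L_j$ is a node of
$T$ with the label $\eta_j$.
\end{proof}

Now work in $\bV[G]$. Let $f\in\bbS_n$ and let $\dot\tau$ be an
$\bbS_n$--name for a member of $\baire$. The theorem will follow by density
once we find $g\geq f$ and an $n$--ary tree $T\in\bV$ such that
$g\forces\dot\tau\in[T]$.
\medskip

\noindent{\sc Step 1:} {\em Reading the name.}\quad
By the usual fusion we may assume that $f*\rho$ decides
$\dot\tau\rest\lh(\rho)$ for every word $\rho$. (At stage $k$ run through all
$\rho\in{}^kn$. Each time, extend the current $f*\rho$ to decide
$\dot\tau\rest k$, and then erase the $k$ values given by $\rho$. The first
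$k$ free points do not move from stage $k$ on, so the union is a condition.)
Enumerating the free points of $f$ identifies the conditions above $f$ with
$\bbS_n$, so we may also assume that $f=\emptyset$. We thus have a reading
$\Psi$ such that
\[s\forces\dot\tau\rest\lh(s)=\Psi(s)\qquad\mbox{for every word }s.\]
If $(*)$ fails at a word $s$, then $s$ forces $\dot\tau$ to equal the real
$\bigcup_u\Psi(su)\in\bV[G]$, and the assumption on $\bbP$ provides $T$. So
assume that $(*)$ holds.
\medskip

\noindent{\sc Step 2:} {\em The tables.}\quad
Let $k_0=0$ and $R_0=\{\langle\rangle\}$. Given $k_j$, apply Lemma \ref{words}
twice.
\begin{itemize}
\item With $k=k_j$ and $K=n^{k_j+1}$ it gives a set $M_j$. Let
$m_j=k_j+\lh(w)$ for $w\in M_j$.
\item With $k=m_j+1$ and $K=1$ it gives a single word $v_j$. Let
$k_{j+1}=m_j+1+\lh(v_j)$ and $R_{j+1}=\{sv_j:s\in{}^{m_j+1}n\}$.
\end{itemize}
Then $R_j\subseteq{}^{k_j}n$, and by \ref{words}(b) (trivially for $j=0$),
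\begin{enumerate}
\item[$(\boxtimes)_2$] for $s\in R_j$, the value $\Psi(su)$ depends only on
$\Psi(s)$ and $u$.
\end{enumerate}
So we may define $e_j$ by $D_{e_j}=\{\Psi(s):s\in R_j\}$, $M_{e_j}=M_j$ and,
for $s\in R_j$,
\[\stem_{e_j}(\Psi(s),w)=\Psi(sw),\qquad
\tip_{e_j}(\Psi(s),w,a)=\Psi(swav_j).\]
This is a table, by \ref{words}(a) and because $|D_{e_j}|\leq n^{k_j}$.
\medskip

\noindent{\sc Step 3:} {\em The condition.}\quad
Let $w_j$, $L_j$ and $T\in\bV$ be given by Lemma \ref{tables}, and put
\[g=w_0\,\square\,v_0\;w_1\,\square\,v_1\;w_2\,\square\,v_2\;\cdots,\]
where the boxes mark the free points $m_0,m_1,\ldots$. For each $j$, the set
\[C_j=\{w_0a_0v_0\cdots w_{j-1}a_{j-1}v_{j-1}:a_0,\ldots,a_{j-1}<n\}
\subseteq R_j\]
is predense above $g$. By induction on $j$, the definition of the tips gives
$\{\Psi(s):s\in C_j\}=L_j\subseteq T$. Therefore
$g\forces\dot\tau\rest k_j\in T$ for all $j$, that is,
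$g\forces\dot\tau\in[T]$. This proves Theorem \ref{main}.\qed

\section{Limit stages}

This section plays no part in Theorem \ref{main}. The proposition below is a
special case of \cite[3.5]{Ro06}, and its proof is the standard fusion
argument in the style of Baumgartner and Laver \cite{BaLa79}; compare
\cite{GeQu04}. We include it so that Corollary \ref{iter} is also independent
of the games.

\begin{proposition}
\label{limit}
Let $\langle\bbP_\xi,\dot{\bbQ}_\xi:\xi<\gamma\rangle$ be a CS iteration of
$\bbS_n$ of limit length. If $\bbP_\xi$ has the $n$--localization property for
every $\xi<\gamma$, then so does $\bbP_\gamma$.
\end{proposition}

\begin{proof}
Let $p_0\in\bbP_\gamma$ and let $\dot\tau$ name a member of $\baire$. We may
assume that $p_0$ forces $\dot\tau\notin\bV[G_\delta]$ for all
$\delta<\gamma$. We will choose conditions $p_k$ and ordinals $\xi_k<\gamma$,
using bookkeeping to list every member of the support of every $p_k$
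infinitely often.

Suppose that $\xi_0,\ldots,\xi_{k-1}$ are given. For $\rho\in{}^kn$ and
$\xi<\gamma$, let $\rho^\xi$ be the subsequence of those $\rho(i)$ with
$\xi_i=\xi$, and let $k^\xi$ be its length. Define $p*\rho$ by
$(p*\rho)(\xi)=p(\xi)*\rho^\xi$. The conditions $p*\rho$, for $\rho\in{}^kn$,
form a maximal antichain above $p$. Write $p\leq_k q$ if for each $\xi$ it is
forced that $q(\xi)$ extends $p(\xi)$ and has the same first $k^\xi$ free
points. This implies $p*\rho\leq q*\rho$.

For $r\geq p*\rho$ define a condition $p[r]$ as follows. If
$r\rest\xi\in G_\xi$, then $p[r](\xi)$ is $r(\xi)$ with its values at the
first $k^\xi$ free points of $p(\xi)$ erased. Otherwise $p[r](\xi)=p(\xi)$.
Then $p\leq_k p[r]$, and induction on the coordinates gives
$r\leq p[r]*\rho$. We claim:
\begin{enumerate}
\item[$(\boxtimes)_3$] if $p\geq p_0$ and $\rho,\rho'\in{}^kn$ are distinct,
then for some $q\geq_k p$ and some $m$ the conditions $q*\rho$ and $q*\rho'$
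decide $\dot\tau\rest m$ differently.
\end{enumerate}
Take $\delta<\gamma$ above $\xi_0,\ldots,\xi_{k-1}$. As $\dot\tau$ is forced
to lie outside $\bV[G_\delta]$, there are $m$ and $r_0,r_1\geq p*\rho$ which
decide $\dot\tau\rest m$ differently and satisfy
$r_0\rest\delta=r_1\rest\delta$. Let $r=r_0\rest\delta\cup
p\rest[\delta,\gamma)$ and $p'=p[r]$. Choose $r'\geq p'*\rho'$ deciding
$\dot\tau\rest m$, and let $p''=p'[r']$. Fix $i<2$ such that $r_i$ and $r'$
decide $\dot\tau\rest m$ differently. The condition $(p''*\rho)\rest\delta$
extends $r_i\rest\delta$. It is incompatible with $r'\rest\delta$, so it
forces that $p''$ agrees with $p$ on $[\delta,\gamma)$. Hence
$r''=(p''*\rho)\rest\delta\cup r_i\rest[\delta,\gamma)$ extends both $r_i$
and $p''*\rho$, and $q=p''[r'']$ is as required.

Given $p_k$, apply $(\boxtimes)_3$ to all pairs in turn, and then use the
operation $p[r]$ once for each $\rho$ to decide a long enough initial segment
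of $\dot\tau$. We obtain $p_{k+1}\geq_k p_k$, an integer $m_k$ greater than
the previous ones, and pairwise distinct $\sigma_\rho$ ($\rho\in{}^kn$) such
that $p_{k+1}*\rho\forces\dot\tau\rest m_k=\sigma_\rho$. Since
$\sigma_\rho\vtl\sigma_{\rho a}$ for $a<n$, the sequences $\sigma_\rho$
generate an $n$--ary tree $T$. Let $q(\xi)$ name $\bigcup_k p_k(\xi)$. By the
bookkeeping, $q$ is a condition. It extends every $p_k$, so
$q\forces\dot\tau\in[T]$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BaLa79}
James E. Baumgartner and Richard Laver.
\newblock Iterated perfect-set forcing.
\newblock {\em Annals of Mathematical Logic}, 17:271--288, 1979.

\bibitem{GeQu04}
Stefan Geschke and Sandra Quickert.
\newblock On Sacks forcing and the Sacks property.
\newblock In {\em Classical and New Paradigms of Computation and their
Complexity Hierarchies}, Trends in Logic 23, pages 95--139. Kluwer, 2004.

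\bibitem{NeRo93}
Ludomir Newelski and Andrzej Ros{\l}anowski.
\newblock The ideal determined by the unsymmetric game.
\newblock {\em Proceedings of the American Mathematical Society},
117:823--831, 1993.

\bibitem{On18}
Iv\'an Ongay-Valverde.
\newblock Splitting localization and prediction numbers.
\newblock arXiv:1801.09837.

\bibitem{Ro06}
Andrzej Ros{\l}anowski.
\newblock $n$--localization property.
\newblock {\em Journal of Symbolic Logic}, 71:881--902, 2006.
\newblock math.LO/0507519. Statement numbers are those cited in the preprint
version of \cite{RoSt08}.

\bibitem{RoSt08}
Andrzej Ros{\l}anowski and Juris Stepr\={a}ns.
\newblock Chasing Silver.
\newblock {\em Canadian Mathematical Bulletin}, 51:593--603, 2008.
\newblock math.LO/0509392.

\bibitem{Za10}
Jind\v{r}ich Zapletal.
\newblock Applications of the ergodic iteration theorem.
\newblock {\em Mathematical Logic Quarterly}, 56:116--125, 2010.

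\end{thebibliography}

\end{document}
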